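\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\cyc}{C_{2r+1}}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\cob}{\partial}
\newcommand{\X}{X_{r,n}}
\newcommand{\rp}{{\mathbb R\mathbb P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Double counting odd cycle colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Summing over all edges of an odd cycle produces a cocycle which represents the class in the Babson-Kozlov conjecture. Every cell enters this sum an even number of times, so the cocycle itself is zero.
\end{abstract}

\maketitle

\section{Preliminaries}

Topological lower bounds for chromatic numbers are often expressed through the following complexes, which are surveyed in~\cite{Ksurvey}.

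\begin{df}
Let $T$ and $G$ be finite graphs without loops. Consider the assignments $\sigma$ of nonempty sets $\sigma(v)\subseteq V(G)$ to the vertices of $T$ such that, for each edge $uv$ of $T$, every element of $\sigma(u)$ is adjacent to every element of $\sigma(v)$. The products of simplices $\prod_v\Delta^{\sigma(v)}$ are the cells of a subcomplex of $\prod_v\Delta^{V(G)}$, called $\thom(T,G)$.
\end{df}

Fix $r\geq1$ and $n\geq3$. Number the vertices of the cycle $\cyc$ by the residues modulo $2r+1$, and those of $K_n$ by $[n]=\{1,\dots,n\}$. Put
$$\X:=\thom(\cyc,K_n),\qquad E_n:=\thom(K_2,K_n).$$
The reflection $v\mapsto-v$ of $\cyc$ and the transposition of $K_2$ each flip an edge. They therefore induce involutions of $\X$ and $E_n$ which fix no cell. We write $\gamma$ for both. All coefficients are in $\zz$, and $w_1(Y)\in H^1(Y/\zz)$ denotes the Stiefel-Whitney class of a free involution on~$Y$.

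\begin{thm}[Babson-Kozlov conjecture]\label{thm:main}
For all $r\geq1$ and $n\geq3$, the class $w_1^{n-2}(\X)$ vanishes.
\end{thm}

Babson and Kozlov proved this for $r=1$ in \cite{BK1} and for odd $n$ in \cite{BK2}. The general case is due to Schultz~\cite{S1}. The two shortest earlier proofs known to us both restrict colorings to the flipped edge, and then work their way from that edge to the fixed vertex. Kozlov~\cite{K} does so with auxiliary cochains, whose coboundaries are found by a case analysis and then telescoped. Schultz~\cite[Section~3]{S2} deforms the restriction to a map that is constant on orbits, and then chases a diagram of transfer sequences.

Our proof omits this passage from the edge to the vertex, and constructs neither a cobounding cochain nor a homotopy. Instead we add up the restrictions to \emph{all} edges, a step which we have not found in the literature. The cell $\tau$ and the cochains $A_v$ below are taken from~\cite{K}. Replacing equivariant maps by equivariant chain maps is an old device; see \cite{WY} for a recent use. We need only two standard facts, both of which also enter~\cite{S2}, and we recall them with their proofs.

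The first is the description of the powers of $w_1$ from Smith theory, cf.~\cite{CF}. Let an involution $\gamma$ freely permute the cells of a CW complex $Y$. We let a cell stand also for its indicator cochain, and write $\cob$ for the coboundary and $1$ for the constant $0$-cochain. The cochains of $Y/\zz$ are the invariant cochains of $Y$, that is, those of the form $a+\gamma a$. The exact sequence
$$0\longrightarrow C^*(Y/\zz)\longrightarrow C^*(Y)\xrightarrow{\,\mathrm{id}+\gamma\,}C^*(Y/\zz)\longrightarrow0$$
has the connecting homomorphism $D[a+\gamma a]=[\cob a]$, and
\begin{equation}\label{eq:smith}
w_1^k(Y)=D^k[1]\qquad\text{for all }k\geq0.
\end{equation}
Indeed, if $S^\infty$ is divided into hemispheres $h_k,\gamma h_k$, then $w_1^k=[h_k+\gamma h_k]$ and $\cob h_k=h_{k+1}+\gamma h_{k+1}$. This gives \eqref{eq:smith} for $S^\infty$, and we pull it back along an equivariant cellular map $Y\to S^\infty$.

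The second fact is that, for the $(n-2)$-cell $\tau:=([n-1],\{n\})$ of $E_n$,
\begin{equation}\label{eq:sphere}
w_1^{n-2}(E_n)=[\tau+\gamma\tau].
\end{equation}
Indeed, a point of $E_n$ is a pair $(x,y)$ of probability vectors in ${\mathbb R}^n$ with disjoint supports. The map $(x,y)\mapsto x-y$ identifies $E_n$ with the $(n-2)$-sphere $\{z:\sum z_i=0,\ \sum|z_i|=2\}$, and $\gamma$ with the antipodal map. So $w_1^{n-2}(E_n)$ is the nonzero top class of $\rp^{n-2}$, which is represented by any single top cell.

\section{Proof of the conjecture}

For each vertex $v$ of $\cyc$, let $p_v:\X\to E_n$ be the cellular projection $x\mapsto(x_v,x_{v+1})$. Set
$$\Phi:=\sum_v p_v^*\,:\ C^*(E_n)\longrightarrow C^*(\X).$$

\begin{lm}\label{lm:sum}
If an invariant cocycle $c$ represents $w_1^k(E_n)$, then $\Phi(c)$ represents $w_1^k(\X)$.
\end{lm}

\begin{proof}
The map $\Phi$ commutes with $\cob$, since each $p_v^*$ does. It commutes with $\gamma$, since $p_v\gamma=\gamma p_{-v-1}$. Hence it induces a map $H^*(E_n/\zz)\to H^*(\X/\zz)$ which commutes with~$D$. The number of summands is odd, so $\Phi(1)=1$. Now apply~\eqref{eq:smith}.
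\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_v$ be the sum of the $(n-2)$-cells $\sigma$ of $\X$ with $\sigma(v)=[n-1]$. This condition forces $\sigma(v-1)=\sigma(v+1)=\{n\}$, so $p_v^*(\tau)=A_v$ and $p_v^*(\gamma\tau)=A_{v+1}$. By \eqref{eq:sphere} and Lemma~\ref{lm:sum}, the class $w_1^{n-2}(\X)$ is represented by
\[
\Phi(\tau+\gamma\tau)=\sum_v\,(A_v+A_{v+1})=0.\qedhere
\]
\end{proof}

The same count recovers Schultz's generalization~\cite{S2} to an arbitrary graph $G$: if $w_1^{k+1}(\thom(K_2,G))=0$, then $w_1^k(\thom(\cyc,G))=0$. Lemma~\ref{lm:sum} and its proof hold with $G$ in place of $K_n$. The hypothesis says that $Dw_1^k=0$, so by exactness $w_1^k(\thom(K_2,G))=[a+\gamma a]$ for a cocycle~$a$. The projection $\pi(x,y)=x$ from $\thom(K_2,G)$ onto its image, the neighborhood complex of $G$, is a homotopy equivalence \cite[Section~3.1]{S3}. We may therefore take $a$ to be a pullback under~$\pi$. Then $\pi\gamma p_v=\pi p_{v+1}$ gives $\Phi(a+\gamma a)=0$.

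Finally, a well-known consequence of Theorem~\ref{thm:main} is the Lov\'asz conjecture, first proved by Babson and Kozlov~\cite{BK2}: if $\thom(\cyc,G)$ is $k$-connected, then $\chi(G)\geq k+4$.

\end{document}
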